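\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Lab}{\mathfrak{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\PPi}{\boldsymbol{\Pi}}
\newcommand{\Pcan}{\boldsymbol{\Pi}^{\mathrm{can}}}
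\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\scal}{scal}

\title{The BPHZ Theorem for Regularity Structures\\ via Truncated Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hairer and Steele that the BPHZ models built from a
stationary noise with a spectral gap converge. The spectral gap inequality is applied to trees
from which all large scales have been removed, and not to the model itself. These trees are local
functionals of the noise, so their gradients are almost orthogonal, which gains the required half
of the scaling dimension. An explicit identity then recovers the recentred model, and convergence
follows from the uniform bounds by Lagrange interpolation. The proof uses no modelled
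distributions and no reconstruction theorem.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In the theory of regularity structures \cite{Hai14}, the probabilistic input needed to solve a
singular stochastic PDE is the convergence of a sequence of renormalised models. A canonical such
sequence, the BPHZ models, was defined in \cite{BHZ}. Chandra and Hairer \cite{CH16} proved its
convergence under cumulant bounds by a multiscale analysis of Feynman diagrams.

Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} discovered that an induction based on a
spectral gap inequality can replace the diagrams. Hairer and Steele \cite{HS} carried out such an
induction for general structures of decorated trees, by developing a calculus of pointed Besov
modelled distributions. Bailleul and Hoshino \cite{BH23} gave another proof, the simplest of
comparable scope that we know of, which uses regularity-integrability structures instead; see
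\cite{BH24} for a survey. All three arguments differentiate the \emph{recentred} model with respect
to the noise, find a local expansion of the derivative, and estimate it by a reconstruction theorem
adapted to the purpose. Bruned and Minguella \cite{BMi26} showed that the three expansions come
from one algebraic map. A spectral gap argument for the stochastic data of a paracontrolled ansatz
appears in \cite{BMo26}.

Here we prove the main theorem of \cite{HS}, including several noises, noises of positive degree
and arbitrary scalings, without differentiating the model. Relative to \cite{HS,BH23}, the
simplifications are the following.
\begin{enumerate}
\item There are no modelled distributions, hence no reconstruction, multiplication or integration
theorems for them. The analysis consists of Taylor's formula, Fourier expansions and geometric series.
\item The regularity structure is not enlarged, and nothing has to be commuted with the
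renormalisation group. The algebra is the Leibniz rule and the expansion of a product of sums.
\item The BPHZ centring condition is used as it stands, with no auxiliary renormalisation. The
Kolmogorov argument is a single union bound, made after the stochastic induction has ended.
\item No estimate has to be repeated for a difference of two models.
\end{enumerate}
From the theory of regularity structures we take only the construction of the objects which appear
in the statement. We do not treat the more general renormalisations of \cite{BH23} or the cumulant
hypotheses of \cite{CH16}.

Several ingredients are borrowed. Removing large scales from the kernels, keeping all vertex
variables, and summing relevant and irrelevant Taylor coefficients from opposite ends is
Polchinski's method \cite{Pol84}, brought to singular SPDEs by Duch \cite{Duc25}; see \cite{FG26}
for a discrete, hierarchical version. Our truncated trees are close relatives of Duch's effective
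force coefficients, which he estimates through their cumulants. Counterterms are written as
derivatives of Dirac masses, as in \cite{Hai18}. The gain of half a dimension by orthogonality is
familiar from stochastic sewing and stochastic reconstruction \cite{Le20,Ker21}. The summation over
scales in Lemma~\ref{lem:Pi} is that of \cite[Section~5]{Hai14}, and the change of test function
at the end of Section~\ref{sec:uniform} is the device of \cite{FH20,CZ20}. The contribution of this
article is to close the flow at the level of a single gradient by locality, to pass directly from
truncated trees to the model, and to deduce convergence by interpolation.

\subsection{Structure of proof}

Decompose every kernel \emph{and every noise} into dyadic scales. For a tree $T$, let $W_{T,n}$ be
its renormalised integrand, seen as a distribution in the positions of all vertices, in which each
edge retains only the scales below $2^{-n}$. The counterterms are the BPHZ ones for every $n$. For
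example, if $T=\Xi\,\CI(\Xi)$ has the single counterterm $-c$, then
\[
W_{T,n}(y,y')=\zeta_{\ge n}(y)\,K_{\ge n}(y-y')\,\zeta_{\ge n}(y')-c\,\delta(y-y')\;.
\]
We show by induction on the number of edges that $W_{T,n}$ has size $2^{-n|T|}$ at scale $2^{-n}$.

The increment $W_{T,m}-W_{T,m+1}$ is a sum of products of smaller truncated trees, joined by
functions which are smooth at scale $2^{-m}$. By induction, it has size $2^{-m|T|}$ at that scale.
Testing it at a larger scale $2^{-n}$ produces an average of $2^{(m-n)|\fs|}$ such terms, where
$|\fs|$ is the scaling dimension. Their gradients are almost orthogonal, so the gradient of the
average has size
\[
2^{-(m-n)|\fs|/2}\,2^{-m|T|}\;.
\]
This is summable over $m\ge n$ exactly when $|T|>-|\fs|/2$, which is the main hypothesis of
\cite{HS}. The BPHZ condition controls the expectation, and the spectral gap inequality closes the
induction.

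Recentring enters only afterwards. For each $n$, the function $\Pi_x\tau$ is a finite sum of
truncated trees tested against functions which are smooth at scale $2^{-n}$ near $x$. This gives the
model bounds for trees of positive and negative degree alike. Finally, the BPHZ model is polynomial
along the line through two mollifications of the noise. The bounds hold on a very long segment of
this line, so the polynomial varies little between the two mollifications.

\subsection{Article Structure}

Section~\ref{sec:setting} recalls the BPHZ model and states the result, Theorem~\ref{thm:main}.
Section~\ref{sec:local} proves almost orthogonality, and Section~\ref{sec:trees} applies it to
truncated trees. Section~\ref{sec:uniform} derives uniform bounds on the model, and
Section~\ref{sec:conv} deduces convergence. The appendices contain proofs of three standard lemmas.

\subsection{Notation and Conventions}

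Fix $d\ge1$ and a scaling $\fs\in(0,\infty)^d$. We write $|\fs|=\sum_i\fs_i$,
$|z|_\fs=\sum_i|z_i|^{1/\fs_i}$ and $\lambda^\fs z=(\lambda^{\fs_i}z_i)_i$. The degree of a
multi-index $k$, and of the monomial $z^k$, is $|k|=\sum_ik_i\fs_i$. The Taylor polynomial of $f$
at $x$ containing the terms of degree strictly less than $a$ is $P_x^af$. With
$\jap\omega=1+|\omega|_\fs$, we set $\|g\|_{H^s}^2=\int\jap\omega^{2s}|\hat g(\omega)|^2\,d\omega$.
The norm $\|\cdot\|_p$ is that of $L^p$ of the probability space.

We use functions of several points $\by=(y_v)_{v\in V}\in(\R^d)^V$, on which translations and
dilations act diagonally. In any number of variables, $Q_R$ is the cube with sides $[-R,R]$, $C^r$
refers to ordinary derivatives, and $\CB_{r,R}$ is the set of smooth $\phi$ supported in $Q_R$ with
$\|\phi\|_{C^r}\le1$. A \emph{bounded family} is a set of test functions with a common compact
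support which is bounded in every $C^r$. For $x\in\R^d$ and $n\in\N$, put
\[
\phi_x^n(\by)=2^{n|\fs|}\phi\big(2^{n\fs}(\by-x)\big)\;,\qquad
\|f\|_{x,n}=\|f(x+2^{-n\fs}\,\cdot\,)\|_{C^r(Q_R)}\;,
\]
and $\phi^n=\phi_0^n$. There is only one factor $2^{n|\fs|}$, whatever the number of points. Bounds
on $\|f\|_{x,n}$ are asserted for all $r$ and $R$, and we write $\|f\|_{x,n;r}$ when $r$ matters.
Finally, $Q_R(x,n)=x+2^{-n\fs}Q_R$ and $\Lambda_n=2^{-n\fs}\Z^d$.

\section{Setting and Main Result}\label{sec:setting}

\subsection{Regularity Structures of Decorated Trees}

Let $\Lab=\Lab_+\sqcup\Lab_-$ be a finite set of kernel types and noise types. Each type $\ft$ has a
degree $|\ft|$, which is positive for kernels and of either sign for noises.

A \emph{shape} $T$ is a rooted tree with vertex set $V_T$, root $o=o_T$ and edge set $E_T$, in which
every edge $e$ has a type $\ft(e)$ and a label $\fe(e)\in\N^d$. A kernel edge joins a parent $e_p$ to
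a child $e_c$. A noise edge is attached to a vertex $e_p$ and is terminal; its tip does not count as
a vertex. A \emph{tree} $\tau=T^\fn$ is a shape with a node label $\fn\colon V_T\to\N^d$. Degrees are
given by
\[
|e|=|\ft(e)|-|\fe(e)|\;,\qquad |T|=\sum_{e\in E_T}|e|\;,\qquad
|T^\fn|=|T|+\sum_{v\in V_T}|\fn(v)|\;.
\]
Trees are multiplied by merging their roots, and $X^k$ is the single vertex with label $k$. We write
$\CI_e\sigma$ for $\sigma$ planted on the edge $e$, with $\sigma=X^0$ if $e$ is a noise edge.

A \emph{subtree} is a connected subgraph, rooted at its vertex closest to $o$. A \emph{trunk} is a
subtree containing $o$, possibly $o$ alone. For a trunk $S$, the set $\partial S$ consists of the
edges $e\notin E_S$ with $e_p\in V_S$. For a kernel edge $e$, the shape $T_e$ consists of $e_c$ and
everything above it. For any edge $e$ of $\tau$, we write $\CI_e\sigma_e$ for the branch of $\tau$
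starting with $e$.

Let $\CT$ be the reduced regularity structure of a complete, normal, subcritical rule
\cite[Sections~5 and~6.4]{BHZ}, spanned by the trees conforming to the rule. Subcriticality implies
that finitely many of these lie below any given degree. Normality implies that their subtrees, with
arbitrary node labels, conform as well. We fix $\gamma>0$ and study the model in degrees below
$\gamma$, so that only finitely many trees occur in the whole argument.

Call a kernel edge \emph{bare} if no edge is attached to $e_c$. Trees with a bare edge are kept in
\cite{BHZ} and are set to zero in \cite{HS}. The second convention presupposes that the kernels
annihilate the polynomials which occur, as in \cite[Assumption~5.4]{Hai14}, so that the maps
$\Pcan$, $\ell$ and $\PPi$ below vanish on these trees. We allow both conventions. Under the second
one, trees with a bare edge are not basis vectors and no hypothesis is made on them.

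\subsection{Models and Renormalisation}

For $\ft\in\Lab_+$, fix a kernel $K_\ft=\sum_{m\ge0}K_{\ft,m}$ as in \cite[Assumption~5.1]{Hai14}.
Thus $K_{\ft,m}$ is smooth, supported in $\{|z|_\fs\le2^{-m}\}$, and satisfies
\begin{equation}\label{e:kernel}
|D^kK_{\ft,m}|\lesssim2^{m(|\fs|-|\ft|+|k|)}\qquad\text{for every }k\;.
\end{equation}
A \emph{smooth noise} is a centred, stationary, random smooth function
$\zeta=(\zeta_\ft)_{\ft\in\Lab_-}$ whose $C^r$ norms on compact sets have all moments. Its canonical
lift $\Pcan$ is the multiplicative map on trees such that $\Pcan X^k(y)=y^k$ and, for an edge $e$ of
type $\ft$ and label $k$, the function $\Pcan\CI_e\sigma$ is $D^kK_\ft*\Pcan\sigma$ if
$\ft\in\Lab_+$ and $D^k\zeta_\ft$ if $\ft\in\Lab_-$.

The BPHZ lift is given by the extraction and contraction formula of \cite{BHZ},
\begin{equation}\label{e:BHZ}
\PPi T^\fn=\sum_{G\subset E_T}\ \sum_{\fn_G,\fe_G}\frac1{\fe_G!}\binom{\fn}{\fn_G}
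\Big(\prod_{S\in\mathcal C(G)}\ell\big(S^{\fn_G+\pi\fe_G}\big)\Big)\,
\Pcan\,(T/G)^{\fn-\fn_G}_{\fe+\fe_G}\;.
\end{equation}
Here $\mathcal C(G)$ is the set of connected components of the graph spanned by the edges in $G$.
The label $\fn_G\le\fn$ lives on the vertices of this graph, $\fe_G$ lives on the edges $e\notin G$
for which $e_p$ is such a vertex, and $\pi\fe_G(v)=\sum_{e_p=v}\fe_G(e)$. In $T/G$, each component
is contracted to a vertex and its node labels are added. The constants $\ell(\tau)$ are
deterministic and are characterised by
\begin{equation}\label{e:BPHZ}
\ell(\tau)=0\quad\text{if }|\tau|\ge0\;,\qquad\qquad
\E\,\PPi\tau(0)=0\quad\text{if }|\tau|<0\;.
\end{equation}
At the origin, the terms of \eqref{e:BHZ} with $G=E_T$ add up to $\ell(T^\fn)$. Hence \eqref{e:BPHZ}
is a recursion for $\ell$ in the number of edges.

\begin{lemma}\label{lem:ell}
One has $\ell(\tau)=0$ if the root label of $\tau$ is non-zero, if $\tau$ is a single noise edge, or
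if $\tau$ has no noise edge. In the last case, $\PPi\tau$ is a polynomial of degree at most $|\tau|$.
\end{lemma}

\begin{proof}
We use the recursion and induct on the number of edges. In the first case, a non-zero term with
$G\ne E_T$ has $\fn_G(o)=0$. Its contracted tree then has a non-zero root label, so the term vanishes
at the origin. The second case holds because $\zeta$ is centred. In the third case, the only
non-zero term with $G\ne E_T$ is $\Pcan\tau$. This is a polynomial of degree at most
$\sum_v|\fn(v)|-\sum_e|\fe(e)|\le|\tau|$, so it vanishes if $|\tau|<0$. Thus $\ell=0$ and
$\PPi=\Pcan$ on trees without noise.
\end{proof}

The \emph{BPHZ model} $Z(\zeta)=(\Pi,\Gamma)$ is given by $\Pi_x=\PPi F_x$ and
$\Gamma_{xy}=F_x^{-1}F_y$. Here $F_x$ is the linear and multiplicative map with
\begin{equation}\label{e:F}
F_xX_i=X_i-x_i\;,\qquad F_x\CI_e\sigma=\CI_eF_x\sigma-p_x(e,\sigma)(X)\;,
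\end{equation}
where, for $e$ of type $\ft$ and label $k$,
\begin{equation}\label{e:p}
p_x(e,\sigma)=P_x^{|e|+|\sigma|}g_x(e,\sigma)\;,\qquad
g_x(e,\sigma)=\begin{cases}D^kK_\ft*\Pi_x\sigma&\text{if }\ft\in\Lab_+\;,\\
D^k\zeta_\ft&\text{if }\ft\in\Lab_-\;.\end{cases}
\end{equation}
Both expressions are extended linearly in $\sigma$. The difference $F_x\tau-\tau$ contains only trees
of degree less than $|\tau|$. By \cite[Section~6]{BHZ}, $Z(\zeta)$ is a smooth admissible model. It
is the model of \cite[Definition~2.29]{HS}.

Fix $r_0>0$ with $r_0+|\tau|>0$ for all basis vectors $\tau$. Let $\CB$ be the set of test functions
supported in the unit ball whose $\fs$-scaled H\"older norm of order $r_0$ is at most $1$. For a
compact set $\fK$, put
\begin{equation}\label{e:norm}
\|Z\|_{\gamma;\fK}=\sup\frac{\big|\Pi_x\tau\big(\lambda^{-|\fs|}\eta(\lambda^{-\fs}(\cdot-x))\big)\big|}{\lambda^{|\tau|}}
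+\sup\frac{|\jap{\Gamma_{yx}\tau,\sigma}|}{|x-y|_\fs^{|\tau|-|\sigma|}}\;.
\end{equation}
The suprema run over $x\ne y$ in $\fK$, $\lambda\in(0,1]$, $\eta\in\CB$, basis vectors $\tau$ with
$|\tau|<\gamma$ and, in the second term, $|\sigma|<|\tau|$. The bracket denotes the coefficient of
$\sigma$. This is a seminorm on the vector space of all pairs of families $(\Pi_x,\Gamma_{xy})$ of
linear maps. The space of admissible models is the completion of the smooth ones for the distances
$\|Z-\bar Z\|_{\gamma;\fK}$.

\subsection{Assumptions and Main Result}

A functional of $\xi=(\xi_\ft)_{\ft\in\Lab_-}$ is \emph{cylindrical} if it is a smooth function of
finitely many evaluations $\xi_{\ft_i}(\eta_i)$ on test functions. Its gradient is the tuple of test
functions such that the derivative in the direction $h$ is $\sum_\ft\int h_\ft\,(\nabla F)_\ft$. For
$s\colon\Lab_-\to\R$, write $H^s=\bigoplus_\ft H^{s_\ft}$.

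\begin{definition}
A random distribution $\xi$ has a spectral gap in $H^s$ with constant $C$ if, for all bounded
cylindrical $F$,
\begin{equation}\label{e:SG}
\|F(\xi)\|_2\le C\Big(|\E F(\xi)|+\big\|\|\nabla F(\xi)\|_{H^s}\big\|_2\Big)\;.
\end{equation}
\end{definition}

Fix a map $\scal\colon\Lab_-\to\R$.

\begin{assumption}\label{ass}
The degrees satisfy the following conditions.
\begin{enumerate}
\item For every $\ft\in\Lab_-$, one has $|\ft|<\scal\ft-|\fs|/2$.
\item Every basis vector with at least two edges has degree greater than $-|\fs|/2$.
\item No basis vector containing a noise edge has the degree of a monomial.
\end{enumerate}
\end{assumption}

A mollifier is a test function with integral $1$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\xi$ be a centred, stationary random distribution with a
spectral gap in $H^{-\scal}$. There is $\kappa>0$ such that, for all mollifiers
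$\varrho,\bar\varrho$, all $p<\infty$ and all compact $\fK$,
\begin{equation}\label{e:main}
\big\|\|Z(\varrho^n*\xi)-Z(\bar\varrho^{\,m}*\xi)\|_{\gamma;\fK}\big\|_p\lesssim2^{-\kappa n}\;,
\qquad m\ge n\ge0\;.
\end{equation}
In particular, the BPHZ models $Z(\varrho^n*\xi)$ converge in probability in the space of admissible
models, and the limit does not depend on $\varrho$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~2.33]{HS}. Conditions 1 and 2 are part of
\cite[Assumption~2.31]{HS}, and condition 3 follows from the requirement made there that trees of
equal degree have equally many noises. The lower bound $|\ft|>-|\fs|$ and the sign condition in that
assumption are not needed. In \cite{HS}, $H^s$ carries the Besov norm $\CB^s_{2,2}$. The choice
between the usual norms is immaterial, since the strict inequality in condition 1 allows one to
decrease $\scal$ slightly.
\end{remark}

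Let $n_\tau$ be the number of noise edges of $\tau$. We set $\deg\tau=|\tau|+\kappa n_\tau$, and
likewise for shapes and edges. We fix $\kappa\in(0,\min_i\fs_i]$ so small that
\begin{equation}\label{e:kappa}
|\tau|<0\ \Longrightarrow\ \deg\tau<0\;,\qquad\qquad
s_\ft:=-|\ft|-\kappa-|\fs|/2\ \ge\ \kappa-\scal\ft\;,
\end{equation}
and we write $\CH=H^s$ for this choice of $s$. The theorem will follow from an a priori bound.

\begin{proposition}\label{prop:uniform}
Let $\zeta$ be a smooth noise with a spectral gap in $\CH$ with constant $C_0$. Then, for all
$p<\infty$ and all compact $\fK$, the quantity $\big\|\|Z(\zeta)\|_{\gamma;\fK}\big\|_p$ is bounded by
a constant which depends on $\zeta$ only through $C_0$.
\end{proposition}

In Sections~\ref{sec:local}--\ref{sec:uniform}, such a $\zeta$ is fixed. Implicit constants depend on
it only through $C_0$, and never on scales or base points.

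\section{Local Functionals of the Noise}\label{sec:local}

Fix $M$ larger than $r_0$ and all the $|s_\ft|$. A function has \emph{vanishing moments} if it
annihilates the polynomials of degree less than $M$. Choose a test function $\theta$ with
$\int\theta(z)z^k\,dz=\delta_{k,0}$ for $|k|<M$, and set
\[
\psi_0=\theta\;,\qquad\psi_j=\theta^j-\theta^{j-1}\quad(j\ge1)\;.
\]
Then $\sum_j\psi_j=\delta$, and $\psi_j$ has vanishing moments for $j\ge1$.

A \emph{polynomial map} on $C^\infty(\R^d)^{\Lab_-}$ is a finite sum of continuous multilinear maps
restricted to the diagonal. A \emph{polynomial functional} is a real-valued polynomial map $F$ whose
gradient is a polynomial map into the smooth functions supported in some fixed compact set. We write
\[
\br F=|F(\zeta)|+\|\nabla F(\zeta)\|_\CH\;.
\]
It suffices to consider moments $p\ge2$ which are powers of $2$. For these, Lemma~\ref{lem:SG}
gives
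\begin{equation}\label{e:SGp}
\big\|\br F\big\|_p\lesssim|\E F|+\big\|\|\nabla F\|_\CH\big\|_p\;.
\end{equation}
Applying this to a linear functional and using the scaling bound \eqref{e:bump}, we find that for
$r$ large enough
\begin{equation}\label{e:linear}
\big\|\br{\zeta_\ft(\eta_x^n)}\big\|_p\lesssim2^{-n(|\ft|+\kappa)}\;,
\end{equation}
uniformly over $\eta\in\CB_{r,R}$, provided that $n=0$ or $\eta$ has vanishing moments.

The next lemma is the source of the gain $|\fs|/2$. For $s=0$, it only says that the supports have
bounded overlap.

\begin{lemma}\label{lem:orth}
Let $|s|<M$, $R\ge1$ and $m\ge0$. Let $(g_y)$ be finitely many smooth functions, indexed by points
$y\in\Lambda_m$, with $g_y$ supported in $Q_R(y,m)$. If $m\ge1$, assume that they have vanishing
moments. Then
\[
\Big\|\sum_yg_y\Big\|_{H^s}^2\lesssim\sum_y\|g_y\|_{H^s}^2\;.
\]
\end{lemma}

\begin{proof}
By \eqref{e:LP}, $\|g\|_{H^s}^2$ is comparable to $\sum_j2^{2js}\|\psi_j*g\|_{L^2}^2$. For $j\ge m$,
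the supports of the functions $\psi_j*g_y$ have bounded overlap, so these $j$ contribute at most a
multiple of $\sum_y\|g_y\|_{H^s}^2$.

Let $j<m$, fix $z$, and put $f=\psi_j(z-\cdot)$. Then $\psi_j*g_y(z)=\int g_y\,(f-P_y^Mf)$, and
Lemma~\ref{lem:Taylor} gives $\|f-P_y^Mf\|_{y,m}\lesssim2^{j|\fs|}2^{-(m-j)M}$. On $Q_R(y,m)$ we can
therefore write
\[
f-P_y^Mf=2^{-(m-j)(M+|\fs|)}\,\eta_y^m
\]
with $\eta$ in a bounded family. By adding a combination of fixed test functions supported outside
$Q_R$, we may assume that $\eta$ has vanishing moments. Duality and \eqref{e:bump} in $H^{-s}$ yield
\[
|\psi_j*g_y(z)|\lesssim2^{-(m-j)(M+|\fs|)}\,2^{m(|\fs|/2-s)}\,\|g_y\|_{H^s}\;.
\]
The support of $\psi_j*g_y$ has volume $O(2^{-j|\fs|})$, and each point belongs to
$O(2^{(m-j)|\fs|})$ of these supports. By Cauchy--Schwarz,
\[
2^{2js}\Big\|\sum_y\psi_j*g_y\Big\|_{L^2}^2\lesssim2^{-2(m-j)(M+s)}\sum_y\|g_y\|_{H^s}^2\;.
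\]
Since $M+s>0$, this can be summed over $j<m$.
\end{proof}

\section{Truncated Trees}\label{sec:trees}

\subsection{Definition and the Cutting Identity}

For an edge $e$ of type $\ft$ and label $k$, set
\[
a_{e,m}=\begin{cases}D^kK_{\ft,m}&\text{if }\ft\in\Lab_+\;,\\
D^k\psi_m*\zeta_\ft&\text{if }\ft\in\Lab_-\;,\end{cases}
\qquad\qquad A_{e,n}=\sum_{m\ge n}a_{e,m}\;.
\]
For a noise edge, $A_{e,0}=D^k\zeta_\ft$ and $A_{e,n}=D^k(\zeta_\ft-\theta^{n-1}*\zeta_\ft)$ for
$n\ge1$. When $e$ belongs to a shape $T$, we evaluate these objects at $y_{e_p}-y_{e_c}$ for a kernel
edge and at $y_{e_p}$ for a noise edge. For a shape $S$ with at least one edge, the counterterms are
collected in the distribution
\begin{equation}\label{e:ellS}
\ell_S(\by)=\sum_{|k|<-|S|}\frac{\ell(S^k)}{k!}\prod_{v\in V_S\setminus\{o_S\}}
(D^{k_v}\delta)(y_{o_S}-y_v)\;,
\end{equation}
where $k$ runs over node labels vanishing at $o_S$.

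\begin{definition}
The truncated tree of shape $T$ at scale $n$ is the distribution on $(\R^d)^{V_T}$
\begin{equation}\label{e:W}
W_{T,n}=\sum_{G\subset E_T}\ \prod_{S\in\mathcal C(G)}\ell_S\ \prod_{e\notin G}A_{e,n}\;.
\end{equation}
If $T$ has no edge, this is the constant $1$.
\end{definition}

The products make sense. Since $T$ is a tree, the position of any one vertex and the increments
$y_{e_p}-y_{e_c}$ form a system of linear coordinates. Each term of \eqref{e:W} is a tensor product
of deterministic, compactly supported distributions in the increments, multiplied by the smooth
noise factors. In particular, for some $R_T$,
\begin{equation}\label{e:support}
y_v\in Q_{R_T}(y_o,n)\quad\text{for all $v\in V_T$, on the support of $W_{T,n}$.}
\end{equation}
Moreover, $W_{T,n}(\Phi)$ is a polynomial functional for every test function $\Phi$. Indeed, removing
a noise factor $A_{e,n}$ and integrating out the increments leaves a smooth, compactly supported
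function of $y_{e_p}$.

\begin{lemma}\label{lem:ends}
For every tree $T^\fn$,
\begin{equation}\label{e:W0}
\PPi T^\fn(y_o)=\int W_{T,0}(\by)\prod_{v\in V_T}y_v^{\fn(v)}\prod_{v\ne o}dy_v\;.
\end{equation}
If $T$ has an edge and $\Phi$ is a test function, then $\E W_{T,n}(\Phi)\to\ell_T(\Phi)$ as
$n\to\infty$, and $\nabla W_{T,n}(\Phi)\to0$ in the sense of distributions.
\end{lemma}

\begin{proof}
Fix $G$ in \eqref{e:W} and integrate from the leaves towards the root. When a component $S$ of $G$
is reached, each of its vertices $v$ carries a smooth function $f_v$. This function is the product of
$y^{\fn(v)}$ and of one factor for each edge $e\notin G$ with $e_p=v$. Integration against $\ell_S$
gives
\[
\sum_k\ell(S^k)\prod_{v\in V_S}\frac{D^{k_v}f_v(y_{o_S})}{k_v!}\;.
\]
By \eqref{e:BPHZ} and Lemma~\ref{lem:ell}, we may let $k$ run over all node labels. The Leibniz rule
distributes the derivatives as $k=\fn_G+\pi\fe_G$, with the coefficients in \eqref{e:BHZ}. This proves
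\eqref{e:W0}.

As $n\to\infty$, one has $\sum_{m\ge n}K_{\ft,m}\to0$ in $L^1$, and $h-\theta^{n-1}*h\to0$ locally in
every $C^r$ for smooth $h$. For $h=\zeta_\ft$, this also holds in all moments, by dominated
convergence. Every term of \eqref{e:W} other than the deterministic term $\ell_T$ contains such a
factor, and so does its derivative in any smooth direction.
\end{proof}

\begin{lemma}[Cutting identity]\label{lem:cut}
For $l\le n$,
\begin{equation}\label{e:cut}
W_{T,l}=\sum_{S}W_{S,n}\prod_{e\in\partial S}(A_{e,l}-A_{e,n})\,W_{T_e,l}\;,
\end{equation}
where $S$ runs over the trunks of $T$, and the factor $W_{T_e,l}$ is absent for noise edges.
\end{lemma}

\begin{proof}
Insert $A_{e,l}=A_{e,n}+(A_{e,l}-A_{e,n})$ in \eqref{e:W} and expand. In each term, an edge either
lies in $G$, or carries $A_{e,n}$, or carries the difference, in which case we call it cut. Let $S$
be the largest trunk without a cut edge. The edges of $\partial S$ are cut, so each component of $G$
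lies in $S$ or in one of the $T_e$ with $e\in\partial S$. Given $S$, the first two options are
available freely in $S$, and they sum to $W_{S,n}$. All three are available freely in each $T_e$, and
they sum to $W_{T_e,l}$.
\end{proof}

\subsection{The Stochastic Estimate}

For a shape $T$, a noise edge $e$ and parameters $r,R$, let
\[
N_{T,n}(x)=\sup_{\phi\in\CB_{r,R}}\br{W_{T,n}(\phi_x^n)}\;,\qquad
N_{e,n}(x)=\max_j\sup_{w\in Q_R}\br{D_w^j\,a_{e,n}(x+2^{-n\fs}w)}\;,
\]
where $D^j$ runs over the derivatives of order at most $r$. For all $r$, $R$ and $p$, one has
\begin{equation}\label{e:block}
\|N_{e,n}(x)\|_p\lesssim2^{-n\deg e}\;.
\end{equation}
For fixed $w$, this is \eqref{e:linear}. The supremum is handled by the fundamental theorem of
calculus, in the form
$\sup_{Q_R}\br f\lesssim\sum_{j\in\{0,1\}^d}\int_{Q_R}\br{D^jf(w)}\,dw$.

\begin{proposition}\label{prop:W}
Let $T$ be the shape of a subtree of a basis vector. There is $r$ such that, for all $R$ and $p$,
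\[
\|N_{T,n}(x)\|_p\lesssim2^{-n\deg T}\;.
\]
\end{proposition}

\begin{proof}
We induct on the number of edges, the case of no edge being trivial. It is enough to find $r$ such
that, for all $R$ and $p$,
\begin{equation}\label{e:goal}
\sup_{\phi\in\CB_{r,R}}\big\|\br{W_{T,n}(\phi_x^n)}\big\|_p\lesssim2^{-n\deg T}\;.
\end{equation}
To see this, let $b=d|V_T|$, and let $\chi$ be a cutoff equal to $1$ on $Q_R$ and supported inside
$Q_{2R}$. Fourier expansion on $Q_{2R}$ writes each $\phi\in\CB_{r+b+1,R}$ as
$\sum_{\nu\in\Z^b}c_\nu\,\chi\,\mathrm e_\nu$, where $|c_\nu|\lesssim(1+\|\nu\|)^{-r-b-1}$ and
$\|\chi\,\mathrm e_\nu\|_{C^r}\lesssim(1+\|\nu\|)^r$. The triangle inequality and \eqref{e:goal} then
give the claim with $r+b+1$ in place of $r$. Below, $r$ is increased finitely many times,
independently of $R$ and $p$.

\medskip\noindent\emph{Step 1: two elementary cases.}
If $T$ is a single noise edge, of type $\ft$ and label $k$, then $\ell_T=0$. Hence
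$W_{T,n}(\phi_x^n)=2^{n|k|}\zeta_\ft(\eta_x^n)$, where $\eta$ is obtained from $\pm D^k\phi$ by
subtracting a fixed mollification of it if $n\ge1$. In that case $\eta$ has vanishing moments, so
\eqref{e:linear} applies.

Suppose next that $T$ has a bare edge $e$ such that $\ell_S=0$ for every subtree $S$ containing $e$.
Then $W_{T,n}=W_{T',n}A_{e,n}$, where $T'$ is $T$ with $e$ and $e_c$ removed. We integrate out
$y_{e_c}$, moving the derivatives in $A_{e,n}$ onto the test function. Since
$\|\sum_{m\ge n}K_{\ft,m}\|_{L^1}\lesssim2^{-n|\ft|}$, this gives
$W_{T,n}(\phi_x^n)=2^{-n|e|}W_{T',n}(\tilde\phi_x^n)$ with
$\|\tilde\phi\|_{C^r}\lesssim\|D_{y_{e_c}}^{\fe(e)}\phi\|_{C^r}$, and the induction hypothesis applies.
This case covers the shapes without noise, by Lemma~\ref{lem:ell}. It also covers all shapes with a
bare edge under the convention that these are set to zero.

In every remaining case, $T$ is a basis vector with at least two edges and at least one noise, so
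\begin{equation}\label{e:degT}
\deg T>|T|>-|\fs|/2\;.
\end{equation}

\noindent\emph{Step 2: one increment at its own scale.}
Let $\Delta_m=W_{T,m}-W_{T,m+1}$. We claim that
\begin{equation}\label{e:step}
\sup_{\phi\in\CB_{r,R}}\big\|\br{\Delta_m(\phi_y^m)}\big\|_p\lesssim2^{-m\deg T}\;.
\end{equation}
By the cutting identity,
\[
\Delta_m=\sum_{S\ne T}W_{S,m+1}\prod_{e\in\partial S}a_{e,m}\,W_{T_e,m}\;,
\]
and all the shapes on the right have fewer edges than $T$. We absorb the smooth factors $a_{e,m}$
into the test function. For a kernel edge, \eqref{e:kernel} says that $a_{e,m}=2^{-m|e|}\eta^m$ with
$\eta$ in a bounded family. This supplies the factor $2^{m|\fs|}$ which normalises the test function
for $T_e$.

If distributions $U_i$ satisfy $|U_i(\phi)|\le c_i\|\phi\|_{C^{r_i}}$ on cubes, then applying them one
after the other bounds their tensor product by $\prod_ic_i$ times the $C^{\sum_ir_i}$ norm. By the
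Leibniz rule, a derivative in a direction $h$ in the unit ball of $\CH^*$ is a sum of terms of the
same form, with one factor differentiated. Hence, for suitable parameters $r,R$ on the right,
\[
\br{\Delta_m(\phi_y^m)}\lesssim\sum_{S\ne T}N_{S,m+1}(y)
\prod_{\substack{e\in\partial S\\ \text{kernel}}}2^{-m|e|}N_{T_e,m}(y)
\prod_{\substack{e\in\partial S\\ \text{noise}}}N_{e,m}(y)\;.
\]
Since $\deg$ is additive over edges, \eqref{e:step} follows from H\"older's inequality,
\eqref{e:block} and the induction hypothesis.

\medskip\noindent\emph{Step 3: the gradient.}
Let $m\ge n$. Choose a test function $\chi_0$ on $\R^d$ whose integer translates sum to $1$, and a
cutoff $\chi$ on $(\R^d)^{V_T}$ equal to $1$ on a sufficiently large cube. By \eqref{e:support},
\begin{gather*}
\Delta_m(\phi_x^n)=2^{-(m-n)|\fs|}\sum_{y\in\Lambda_m}\Delta_m\big((\phi_{[y]})_y^m\big)\;,\\
\phi_{[y]}(\bw)=\chi_0(w_o)\,\chi(\bw)\,\phi\big(2^{n\fs}(y-x)+2^{-(m-n)\fs}\bw\big)\;.
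\end{gather*}
There are $O(2^{(m-n)|\fs|})$ non-zero terms. The functions $\phi_{[y]}$ are supported in a fixed cube
and are bounded in $C^r$, so each term obeys \eqref{e:step}.

The term with index $y$ depends only on the restriction of $\zeta$ to $Q_{R'}(y,m)$, for a fixed
$R'$. If $m\ge1$, it is also unchanged when a polynomial of degree less than $M$ is added to a
component of $\zeta$, because this is true of $A_{e,m}$ and $A_{e,m+1}$. Each component of its gradient
is therefore supported in $Q_{R'}(y,m)$, and has vanishing moments if $m\ge1$.
Lemma~\ref{lem:orth} and the triangle inequality in $L^{p/2}$ give
\[
\big\|\|\nabla\Delta_m(\phi_x^n)\|_\CH\big\|_p\lesssim2^{-(m-n)|\fs|/2}\,2^{-m\deg T}\;.
\]
By Lemma~\ref{lem:ends}, $\nabla W_{T,n}(\phi_x^n)=\sum_{m\ge n}\nabla\Delta_m(\phi_x^n)$. Summing with
the help of \eqref{e:degT}, we obtain
\begin{equation}\label{e:grad}
\big\|\|\nabla W_{T,n}(\phi_x^n)\|_\CH\big\|_p\lesssim2^{-n\deg T}\;.
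\end{equation}

\noindent\emph{Step 4: the expectation.}
By stationarity, $\E W_{T,m}$ is a compactly supported distribution $\mu_m$ in the relative positions
$\bz=(y_v-y_o)_{v\ne o}$, and does not depend on $y_o$. Thus
\[
\E W_{T,n}(\phi_x^n)=\mu_n(f)\;,\qquad f(\bz)=\int\phi(w,w+2^{n\fs}\bz)\,dw\;,\qquad
\|f\|_{0,n;r}\lesssim1\;.
\]
Let $r_1$ be an order for which \eqref{e:step} holds, and let $h$ be any smooth function of $\bz$.
Apply \eqref{e:step} to $\theta(y_o)\,h(2^{-m\fs}\bz)$, multiplied by a cutoff as allowed by
\eqref{e:support}. This gives, on a large enough cube,
\begin{equation}\label{e:mu}
|(\mu_m-\mu_{m+1})(h)|\lesssim2^{-m\deg T}\,\|h\|_{0,m;r_1}\;.
\end{equation}
Let $q=P_0^{-|T|}f$. It is a combination of monomials $\bz^k$ with $|T^k|<0$, whose coefficients are
$O(2^{n|k|})$. By \eqref{e:W0} and the BPHZ condition \eqref{e:BPHZ}, one has
$\mu_0(\bz^k)=\E\,\PPi T^k(0)=0$ for these $k$. We can therefore sum \eqref{e:mu} over $m<n$:
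\[
|\mu_n(q)|\lesssim\sum_{|k|<-|T|}\ \sum_{m<n}2^{-m\deg T}\,2^{(n-m)|k|}\lesssim2^{-n\deg T}\;,
\]
because $\deg T+|k|<0$ by \eqref{e:kappa}. On the other hand, $\ell_T$ annihilates $f-q$ by
\eqref{e:ellS}, so $\mu_m(f-q)\to0$ by Lemma~\ref{lem:ends}. For this part we sum \eqref{e:mu} over
$m\ge n$. If $r$ is large enough, Lemma~\ref{lem:Taylor} gives
\[
|\mu_n(f-q)|\lesssim\sum_{m\ge n}2^{-m\deg T}\,2^{(m-n)|T|}\lesssim2^{-n\deg T}\;,
\]
because $\deg T>|T|$. Hence $|\E W_{T,n}(\phi_x^n)|\lesssim2^{-n\deg T}$. Together with
\eqref{e:grad} and \eqref{e:SGp}, this proves \eqref{e:goal}.
\end{proof}

\section{Uniform Bounds for the BPHZ Model}\label{sec:uniform}

In this section, $Y\preceq Y'$ means the following. For every compact set, there is a random variable
$C$ with $\|C\|_p\lesssim1$ for all $p$, such that $Y\le CY'$ holds simultaneously for all base points
in that set, all scales and all test functions under consideration. Such bounds can be multiplied, by
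H\"older's inequality. The next lemma is the last probabilistic step in the proof of
Proposition~\ref{prop:uniform}.

\begin{lemma}\label{lem:union}
For $T$ and $r$ as in Proposition~\ref{prop:W}, every $R$ and every noise edge $e$,
\[
\sup_{\phi\in\CB_{r,R}}|W_{T,n}(\phi_x^n)|\preceq2^{-n|T|}\;,\qquad
\|a_{e,n}\|_{x,n}\preceq2^{-n|e|}\;.
\]
\end{lemma}

\begin{proof}
If $T$ has no noise, then $W_{T,n}$ is deterministic and Proposition~\ref{prop:W} is already the
claim. Otherwise $\deg T\ge|T|+\kappa$. After increasing $R$, we may restrict $x$ to the
$O(2^{n|\fs|})$ points of $\Lambda_n$ near the compact set. For $p>|\fs|/\kappa$,
\[
\E\sup_{n,x}\big(2^{n|T|}N_{T,n}(x)\big)^p\lesssim\sum_{n\ge0}2^{n|\fs|}\,2^{-np\kappa}\lesssim1\;.
\]
The second bound follows from \eqref{e:block} by the same computation.
\end{proof}

We decompose the function $g_x(e,\sigma)$ of \eqref{e:p} as $\sum_mg_{x,m}(e,\sigma)$, where
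$g_{x,m}(e,\sigma)$ is $a_{e,m}*\Pi_x\sigma$ for a kernel edge and $a_{e,m}$ for a noise edge. The
series converges locally in every $C^r$, because $\zeta$ and $\Pi_x\sigma$ are smooth. Define
\begin{equation}\label{e:u}
u_{x,n}(e,\sigma)=\sum_{m<n}g_{x,m}(e,\sigma)-p_x(e,\sigma)\;.
\end{equation}
This is the recentred branch with the small scales of its first edge removed. We use the notation
also when $\sigma$ is a monomial, under either convention on bare edges.

\begin{lemma}\label{lem:rep}
For every tree $\tau=T^\fn$, every $n\ge0$ and every test function $\eta$,
\begin{equation}\label{e:rep}
\Pi_x\tau(\eta)=\sum_SW_{S,n}\Big(\eta(y_o)\prod_{v\in V_S}(y_v-x)^{\fn(v)}
\prod_{e\in\partial S}u_{x,n}(e,\sigma_e)(y_{e_p})\Big)\;,
\end{equation}
where $S$ runs over the trunks of $T$.
\end{lemma}

\begin{proof}
Unfold \eqref{e:F} starting from the root. Each edge that is reached is either kept, or removed
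together with its branch and replaced by the polynomial $-p_x(e,\sigma_e)$. The edges which are kept
form a trunk $U$. Applying $\PPi$ and using \eqref{e:W0}, we get
\begin{equation}\label{e:rep0}
\Pi_x\tau(\eta)=\sum_UW_{U,0}\Big(\eta(y_o)\prod_{v\in V_U}(y_v-x)^{\fn(v)}
\prod_{e\in\partial U}\big(-p_x(e,\sigma_e)(y_{e_p})\big)\Big)\;.
\end{equation}
Now expand $W_{U,0}$ by \eqref{e:cut} with $l=0$. This gives a sum over pairs of trunks $S\subset U$.
For fixed $S$, the sum over $U$ factorises over the edges $e\in\partial S$, with $\partial S$ taken in
$T$. If $e\notin E_U$, the factor is $-p_x(e,\sigma_e)(y_{e_p})$. If $e\in E_U$ is a noise edge, it is
$\sum_{m<n}a_{e,m}(y_{e_p})$. If $e\in E_U$ is a kernel edge, then $U_e$ is an arbitrary trunk of
$T_e$. Integrating out its vertices and summing over it yields
$\sum_{m<n}(a_{e,m}*\Pi_x\sigma_e)(y_{e_p})$, by \eqref{e:rep0} for $\sigma_e$. For each $e$, the two
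options add up to $u_{x,n}(e,\sigma_e)(y_{e_p})$.
\end{proof}

\begin{lemma}\label{lem:Pi}
For all conforming trees $\tau$ and $\CI_e\sigma$, and for $\eta$ in any bounded family,
\begin{equation}\label{e:Pi}
|\Pi_x\tau(\eta_x^n)|\preceq2^{-n|\tau|}\;,\qquad
\|u_{x,n}(e,\sigma)\|_{x,n}\preceq2^{-n(|e|+|\sigma|)}\;.
\end{equation}
\end{lemma}

\begin{proof}
We prove two implications, which together give an induction on the number of edges.

Suppose that the second bound holds for all branches of $\tau$. By \eqref{e:support}, we may multiply
the test function in \eqref{e:rep} by a cutoff at scale $2^{-n}$ around $x$. It then has the form
$\phi_x^n$, with $\phi$ supported in a fixed cube and
\[
\|\phi\|_{C^r}\preceq\prod_{v\in V_S}2^{-n|\fn(v)|}\prod_{e\in\partial S}2^{-n(|e|+|\sigma_e|)}
=2^{-n(|\tau|-|S|)}\;.
\]
Lemma~\ref{lem:union} holds for all test functions at once, so it applies to the random function
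$\phi$. This gives the first bound for $\tau$.

Suppose now that the first bound holds for $\sigma$. Write $\alpha=|e|+|\sigma|$ and
$g_m=g_{x,m}(e,\sigma)$. Then $\|g_m\|_{x,m}\preceq2^{-m\alpha}$, by \eqref{e:kernel} for a kernel edge
and by Lemma~\ref{lem:union} for a noise edge. Moreover,
\[
u_{x,n}(e,\sigma)=\sum_{m<n}(g_m-P_x^\alpha g_m)-\sum_{m\ge n}P_x^\alpha g_m\;.
\]
In the norm $\|\cdot\|_{x,n}$, the second sum is
$\preceq\sum_{m\ge n}\sum_{|j|<\alpha}2^{-m\alpha}2^{(m-n)|j|}\lesssim2^{-n\alpha}$.

If $\CI_e\sigma$ contains a noise, then $\alpha^+:=\min\{|j|:|j|\ge\alpha\}$ is strictly larger than
$\alpha$ by Assumption~\ref{ass}. By Lemma~\ref{lem:Taylor}, the first sum is then
$\preceq\sum_{m<n}2^{-m\alpha}2^{-(n-m)\alpha^+}\lesssim2^{-n\alpha}$. (If $\sigma$ has been set to
zero by convention, there is nothing to prove.) If $\CI_e\sigma$ contains no noise, then
$\Pi_x\sigma$ is a polynomial of degree at most $|\sigma|$ by Lemma~\ref{lem:ell}. Each $g_m$ is then a
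polynomial of degree at most $|\sigma|-|\fe(e)|<\alpha$, and the first sum vanishes.
\end{proof}

\begin{lemma}\label{lem:Gamma}
For all basis vectors $\tau,\tau'$ and all $R$, uniformly over $y\in Q_R(x,n)$,
\[
|\jap{\Gamma_{yx}\tau,\tau'}|\preceq2^{-n(|\tau|-|\tau'|)}\;.
\]
\end{lemma}

\begin{proof}
The bound holds for $\Gamma_{yx}X_i=X_i+y_i-x_i$, and it is stable under products. It remains to pass
from $\sigma$ to $\tau=\CI_e\sigma$. We have
\[
\Gamma_{yx}\CI_e\sigma=\CI_e\Gamma_{yx}\sigma+q(X+y)\;,\qquad
q=p_y(e,\Gamma_{yx}\sigma)-p_x(e,\sigma)\;,
\]
as one checks by applying $F_y$ to both sides and using \eqref{e:F}. The first term is controlled by
induction. Since $\Pi_y\Gamma_{yx}\sigma=\Pi_x\sigma$, the definition \eqref{e:u} shows that
\[
q=u_{x,n}(e,\sigma)-u_{y,n}(e,\Gamma_{yx}\sigma)\;.
\]
Expanding $\Gamma_{yx}\sigma$ in the basis, the induction hypothesis and \eqref{e:Pi} give
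$\|q\|_{y,n}\preceq2^{-n|\tau|}$. The coefficient $D^jq(y)/j!$ of $X^j$ is therefore
$\preceq2^{-n(|\tau|-|j|)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Choose $R\ge1$ with $\fK-\fK\subset Q_R$. For $x\ne y$ in $\fK$, the largest $n$ with $y\in Q_R(x,n)$
satisfies $2^{-n}\lesssim|x-y|_\fs$. Hence Lemma~\ref{lem:Gamma} bounds the second term in
\eqref{e:norm}.

For the first term, we may assume that $\lambda=2^{-n}$. It remains to extend \eqref{e:Pi} from
bounded families to $\eta\in\CB$. Put $\tilde\psi_0=\theta$ and $\tilde\psi_j=\theta^j+\theta^{j-1}$.
Then $\sum_{j\le J}\tilde\psi_j*\psi_j=\theta^J*\theta^J$ tends to $\delta$, so that
\[
\Pi_x\tau(\eta_x^n)=\sum_{j\ge0}\int(\psi_j*\eta)_x^n(y)\;
\big(\Pi_y\Gamma_{yx}\tau\big)\big((\tilde\psi_j)_y^n\big)\,dy\;.
\]
The integral is over a box $Q_{R'}(x,n)$, and $(\tilde\psi_j)_y^n$ is one of two fixed test functions,
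rescaled to scale $2^{-n-j}$. Since $M>r_0$, we have $\|\psi_j*\eta\|_{L^1}\lesssim2^{-jr_0}$ for
$\eta\in\CB$. Lemmas~\ref{lem:Pi} and~\ref{lem:Gamma} now give
\[
|\Pi_x\tau(\eta_x^n)|\preceq\sum_{|\sigma|\le|\tau|}\ \sum_{j\ge0}
2^{-jr_0}\,2^{-n(|\tau|-|\sigma|)}\,2^{-(n+j)|\sigma|}\lesssim2^{-n|\tau|}\;,
\]
because $r_0+|\sigma|>0$.
\end{proof}

\section{Convergence of the BPHZ Model}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m\ge n$ and put $L=2^{\kappa n}$. For $t\in[0,L]$, let
\[
\zeta^{(t)}=\varrho_t*\xi\;,\qquad\varrho_t=\varrho^n+t\,(\bar\varrho^{\,m}-\varrho^n)\;.
\]
The field $\zeta^{(t)}$ is smooth, centred and stationary. Its derivatives at a point have all moments
by Lemma~\ref{lem:SG}, so it is a smooth noise by Sobolev embedding.

Since $\kappa\le\min_i\fs_i$, every mollifier satisfies
$|\hat\varrho(\omega)-1|\lesssim|\omega|_\fs^\kappa$. It follows that
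\[
|\hat\varrho_t(\omega)|\lesssim1+t\,2^{-\kappa n}|\omega|_\fs^\kappa\lesssim\jap\omega^\kappa\;.
\]
If $F$ is bounded and cylindrical, then so is $\xi\mapsto F(\varrho_t*\xi)$, and its gradient is the
convolution of $\nabla F$ with $\varrho_t(-\,\cdot\,)$. By \eqref{e:kappa}, the $H^{-\scal}$ norm of
this gradient is at most a constant times $\|\nabla F\|_\CH$. Hence $\zeta^{(t)}$ has a spectral gap in
$\CH$, with a constant independent of $n$, $m$ and $t$. For $Z_t=Z(\zeta^{(t)})$,
Proposition~\ref{prop:uniform} gives
\begin{equation}\label{e:line}
\sup_{t\in[0,L]}\big\|\|Z_t\|_{\gamma;\fK}\big\|_p\lesssim1\;.
\end{equation}

The canonical lift of $\zeta^{(t)}$ is polynomial in $t$ on each tree. By the recursion
\eqref{e:BHZ}--\eqref{e:BPHZ}, so are $\ell$ and $\PPi$. By \eqref{e:F}--\eqref{e:p}, so are $F_x$ and
$\Pi_x$. Since $F_x$ is the identity plus a map which lowers degrees, its inverse is a finite Neumann
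series, and $\Gamma_{xy}$ is polynomial as well. Thus, in degrees below $\gamma$, the map
$t\mapsto Z_t$ is a polynomial whose degree is bounded by a number $J\ge1$ depending only on $\CT$ and
$\gamma$.

Let $l_0,\dots,l_J$ be the Lagrange polynomials for the nodes $0,1/J,\dots,1$. Then
\[
Z_1-Z_0=\sum_{i=0}^J\big(l_i(1/L)-l_i(0)\big)\,Z_{iL/J}\;.
\]
The coefficients are $O(1/L)$ and $\|\cdot\|_{\gamma;\fK}$ is a seminorm, so \eqref{e:line} implies
\eqref{e:main}. Taking $\bar\varrho=\varrho$ shows that $Z(\varrho^n*\xi)$ is Cauchy in probability in
a complete space, and taking $m=n$ shows that the limit does not depend on the mollifier.
\end{proof}

\appendix

\section{Taylor and Sobolev Estimates}

\begin{lemma}\label{lem:Taylor}
Let $a\in\R$ and $a^+=\min\{|k|:|k|\ge a\}$. For every $r$ there is $r'$ such that, in any number of
variables, for all $R$ and all $l\le n$,
\[
\|f-P_x^af\|_{x,n;r}\lesssim2^{-(n-l)a^+}\|f\|_{x,l;r'}\le2^{-(n-l)a}\|f\|_{x,l;r'}\;.
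\]
\end{lemma}

\begin{proof}
By translating and rescaling, we may assume that $x=0$ and $l=0$. Choose an integer $b\ge1$ with
$b\min_i\fs_i\ge a^+$. The ordinary Taylor formula of order $b$ with integral remainder writes
$f-P_0^af$ as a finite sum of terms $z^kf_k(z)$, where $|k|\ge a^+$ and
$\|f_k\|_{C^r(Q_R)}\lesssim\|f\|_{C^{r+b}(Q_R)}$. Substituting $2^{-n\fs}z$ for $z$ gives the claim
with $r'=r+b$.
\end{proof}

\begin{lemma}
Let $|s|<M$. Then
\begin{equation}\label{e:LP}
\|g\|_{H^s}^2\asymp\sum_{j\ge0}2^{2js}\|\psi_j*g\|_{L^2}^2\;.
\end{equation}
Moreover, for $r$ large enough and $\eta\in\CB_{r,R}$, if $n=0$ or $\eta$ has vanishing moments, then
\begin{equation}\label{e:bump}
\|\eta_x^n\|_{H^s}\lesssim2^{n(s+|\fs|/2)}\;.
\end{equation}
\end{lemma}

\begin{proof}
For $r$ large, one has $|\hat\eta(\omega)|\lesssim\jap\omega^{-M-|\fs|}$. If $\eta$ has vanishing
moments, Taylor's formula also gives $|\hat\eta(\omega)|\lesssim|\omega|_\fs^M$. Now
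\[
\|\eta_x^n\|_{H^s}^2=2^{n|\fs|}\int(1+2^n|\omega|_\fs)^{2s}|\hat\eta(\omega)|^2\,d\omega\;.
\]
The case $n=0$ is immediate. In general the weight is at most
$2^{2ns}\max(|\omega|_\fs^{2s},\jap\omega^{2s})$, and \eqref{e:bump} follows.

The same two bounds give
$|\hat\psi_j(\omega)|\lesssim\min(2^{-j}\jap\omega,2^j\jap\omega^{-1})^M$, and therefore
$\sum_j2^{2js}|\hat\psi_j(\omega)|^2\lesssim\jap\omega^{2s}$. They also show that, for a large constant
$b$, the indices with $|j-\log_2\jap\omega|>b$ contribute at most $1/2$ to
$\sum_j\hat\psi_j(\omega)=1$. One of the remaining terms is then bounded below, which gives the
reverse inequality. Plancherel's theorem yields \eqref{e:LP}.
\end{proof}

\section{Higher Moments in the Spectral Gap Inequality}

The following consequence of \eqref{e:SG} is well known, and is also used in \cite{LOTT,HS}.

\begin{lemma}\label{lem:SG}
Let $\xi$ be centred with a spectral gap in $H^s$, and let $p\ge2$ be a power of $2$. Then
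\begin{equation}\label{e:SGapp}
\|F\|_p\lesssim|\E F|+\big\|\|\nabla F\|_{H^s}\big\|_p
\end{equation}
holds for $F=\xi_\ft(\eta)$ with $\eta$ a test function. If $\xi$ is a smooth noise, it holds for every
polynomial functional. The constant depends only on $p$ and on the constant in \eqref{e:SG}.
\end{lemma}

\begin{proof}
Let $F$ first be bounded and cylindrical, and let $p\ge4$. Applying \eqref{e:SG} to $F^{p/2}$ and using
H\"older's inequality gives
\[
\|F\|_p^{p/2}\lesssim\|F\|_{p/2}^{p/2}+\|F\|_p^{p/2-1}\,\big\|\|\nabla F\|_{H^s}\big\|_p\;.
\]
By Young's inequality, $\|F\|_p\lesssim\|F\|_{p/2}+\big\|\|\nabla F\|_{H^s}\big\|_p$, and
\eqref{e:SGapp} follows by induction on $p$. For an integrable cylindrical $F$, we apply this to
$b\tanh(F/b)$ and let $b\to\infty$, using Fatou's lemma. This covers $F=\xi_\ft(\eta)$.

Now let $\xi$ be a smooth noise and $F$ a polynomial functional. Let $\chi$ be a cutoff equal to $1$
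near the compact set which supports $\nabla F$. Let $\Sigma_b$ be the $b$-th partial Fourier sum on a
cube containing the support of $\chi$ in its interior. Then $F_b(\xi)=F(\Sigma_b(\chi\xi))$ is
cylindrical and integrable, with gradient $\chi\,\Sigma_b\nabla F(\Sigma_b(\chi\xi))$. On smooth
periodic functions, the operators $\Sigma_b$ converge to the identity and are uniformly bounded from
$C^{r+d+1}$ to $C^r$. Hence $F_b\to F$, and $\nabla F_b\to\nabla F$ in $H^s$. Both sequences are
dominated by a polynomial in a local $C^r$ norm of $\xi$, so \eqref{e:SGapp} passes to the limit.
\end{proof}

\end{document}
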